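\documentclass[oneside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{ex}[tw]{Example}

\newcommand{\fra}{Fra\"iss\'e}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cmp}{\circ}
\newcommand{\under}{\preccurlyeq}
\newcommand{\cone}[1]{{#1}^{\uparrow}}
\newcommand{\map}[3]{#1\colon #2\to #3}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\BM}[1]{\operatorname{BM}(\fK,#1)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\title{Generic limits of weak \fra\ categories:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

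\maketitle

\begin{abstract}
We give a short proof of Kubi\'s's theorem that a category is weak \fra\ exactly when it admits a weakly injective object, that this object is unique, and that it is characterized by the Banach-Mazur game. Once arrows are preordered by factorization, weak amalgamation, weak domination and weak injectivity become three statements about cones. The object is then built directly in the given category, and its uniqueness, genericity and weak homogeneity all come from one strategy.

\medskip\noindent
MSC (2020): 03C95, 18A30.

\noindent
{\it Keywords:} Weak amalgamation property, weak injectivity, generic object, Banach-Mazur game.
\end{abstract}

\section*{Introduction}

When a countable structure is assembled from finite pieces, it may happen that one isomorphism type is the typical outcome. The rational order and the random graph are of this kind, and \fra's theorem explains why: the pieces can be amalgamated. Less is sufficient, namely the \emph{weak amalgamation property} of Ivanov~\cite{Iv} and of Kechris and Rosendal~\cite{KR}. The word ``typical'' can be made precise by a Banach-Mazur game, in which two players take turns extending the current piece.

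Kubi\'s~\cite{K} established the general form of this phenomenon, for a category $\fK$ of small objects inside a category $\fL$ of their limits. His theorem states that $\fL$ contains a \emph{weakly injective} object if and only if $\fK$ is a \emph{weak \fra\ category}, and that this object is unique. Moreover, the second player can force it as the outcome of the game and, if $\fK$ is locally countable, the first player can prevent the outcome from being any prescribed object that is not weakly injective (Corollaries 4.3, 4.4 and Theorem 6.5 of~\cite{K}). The proof there constructs a special sequence in a countable subcategory by the Rasiowa-Sikorski lemma and transfers it to $\fK$. Uniqueness is obtained by a back-and-forth argument in a category of sequences, and each of the two players needs a further construction, with a second book-keeping for the first player.

We prove the whole theorem from the definitions, along a shorter path. There are two savings. First, existence reduces to a single rule: \emph{whenever a listed arrow has a common upper bound with the arrow built so far, pass to such a bound}. The rule is applied in $\fK$ itself, so nothing has to be transferred. Second, one strategy, available to both players, gives uniqueness, weak homogeneity and both directions of the game characterization for weak \fra\ categories. This replaces the back-and-forth argument and the second book-keeping. For the remaining categories, it is enough to diagonalize against a list of arrows known before the game starts.

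\paragraph{}
Section~\ref{SecPre} collects the definitions and Section~\ref{SecCones} restates them in terms of a preorder. The theorem is proved in Sections~\ref{SecInj} and~\ref{SecGame}, as Theorems~\ref{ThmExist}, \ref{ThmUnique} and~\ref{ThmGame}. Section~\ref{SecHom} adds weak homogeneity and universality. In the last section we recover the version for sequences in an arbitrary category.

\paragraph{Connections to the literature.}
All notions in Section~\ref{SecPre} are taken from~\cite{K}, whose statements we cite by their numbers in the revised arXiv version. The closest other work is that of Krawczyk and Kubi\'s~\cite{KK} on finitely generated structures. From it we borrow two ideas: playing two strategies against each other to get uniqueness (their Proposition 2.2), and the diagonalization in the absence of weak amalgamation (their Theorem 6.1). That paper still uses a separate book-keeping for the converse and a separate back-and-forth argument for homogeneity (their Theorems 3.2 and 5.5). The strategy in Lemma~\ref{LmStrategy} is the one of~\cite[Theorem 6.3]{K}, with one arrow prescribed in addition. Lemma~\ref{LmGuard} was observed by Barto\v s, Bice, Dasilva Barbosa and Kubi\'s~\cite{BBDK}, who also showed how to dispense with monics. The word ``guard'' is adapted from~\cite{CRD}; guards play the role of formulas isolating a type in model-theoretic forcing~\cite{H}. For other treatments of weak \fra\ limits see Kruckman~\cite{Kr}, Kabluchko and Tent~\cite{KT}, and Di Liberti~\cite{DL}. The contribution of this note is the economy of the proof. None of the cited results is used in it.

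\tableofcontents

\section{Preliminaries}\label{SecPre}

We identify a category with its class of arrows. It is \emph{countable} if it has countably many arrows, and \emph{locally countable} if each of its hom-sets is countable. The axiom of choice is used freely, in its global form if the categories are large.

A \emph{sequence} $\vec x$ is a functor defined on the ordered set $\omega$. Its objects are written $x_n$ and its bonding arrows $\map{x_n^m}{x_n}{x_m}$. The formula $X=\lim\vec x$ means that $X$ is a colimit of $\vec x$, with arrows $\map{x_n^\infty}{x_n}{X}$. A co-cone on a subsequence extends uniquely to the whole sequence, and one of the two co-cones is colimiting if and only if the other is.

\begin{df}
An arrow $\map eab$ of a category $\fK$ is \emph{amalgamable} if for any $\fK$-arrows $f,g$ with domain $b$ one can find $\fK$-arrows $f',g'$ with $f'\cmp f\cmp e=g'\cmp g\cmp e$. A subcategory $\fS\subseteq\fK$ is \emph{weakly dominating} if:
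\begin{enumerate}[itemsep=0pt]
\item[(C)] Each $\fK$-object has an arrow into an $\fS$-object.
\item[(W)] Each $\fS$-object is the domain of an $\fS$-arrow $j$ such that, whenever $f\in\fK$ and $\dom f=\cod j$, we have $g\cmp f\cmp j\in\fS$ for some $g\in\fK$.
\end{enumerate}
We call $\fK$ a \emph{weak \fra\ category} if it is \emph{directed} (any two objects have arrows into a common one), has the \emph{weak amalgamation property} (each object is the domain of an amalgamable arrow), and has a countable weakly dominating subcategory.
\end{df}

From now on, $\fK$ is a nonempty full subcategory of a category $\fL$, and we assume:
\begin{enumerate}[itemsep=0pt]
\item[(L0)] Each arrow of $\fL$ is a monomorphism.
\item[(L1)] Sequences in $\fK$ have colimits in $\fL$, and each $\fL$-object is such a colimit.
\item[(L2)] If $Y=\lim\vec y$ with $\vec y$ in $\fK$, then each arrow from a $\fK$-object into $Y$ has the form $y_n^\infty\cmp q$ for some $n$ and some $q\in\fK$.
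\end{enumerate}
All sequences below are sequences in $\fK$.

\begin{df}
An $\fL$-object $U$ is \emph{weakly injective} (with respect to $\fK$) if:
\begin{enumerate}[itemsep=0pt]
\item[(U)] Each $\fK$-object has an arrow into $U$.
\item[(WI)] For each $\fK$-object $a$ and each $\map paU$ there is a $\fK$-arrow $\map eab$ such that, whenever $f\in\fK$ and $\dom f=b$, we have $g\cmp f\cmp e=p$ for some $g\in\fL$.
\end{enumerate}
\end{df}

\section{Cones and guards}\label{SecCones}

For $\fL$-arrows $f,g$ with the same domain, write $f\under g$ if $g=h\cmp f$ for some $h\in\fL$. This is a preorder, and $f\under g$ implies $f\cmp c\under g\cmp c$.

\begin{df}
The \emph{cone} of a $\fK$-arrow $e$ is the class $\cone e$ of all $\fK$-arrows above $e$. We say that $e$ \emph{guards} an $\fL$-arrow $p$ if $p$ is an upper bound of $\cone e$. Two $\fK$-arrows are \emph{joinable} if they have a common upper bound in $\fK$.
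\end{df}

Since $\fK$ is full, $\cone e$ consists of the arrows $f\cmp e$ with $f\in\fK$. The definitions of Section~\ref{SecPre} therefore read as follows.
\begin{itemize}[itemsep=0pt]
\item An arrow $e$ is amalgamable when any two members of $\cone e$ are joinable.
\item An $\fS$-arrow $j$ witnesses (W) when each member of $\cone j$ is below an $\fS$-arrow.
\item $U$ satisfies (WI) when each arrow from a $\fK$-object into $U$ has a guard.
\end{itemize}
Every member of the cone of $h\cmp e\cmp c$ has the form $f\cmp c$ with $f\in\cone e$. Hence, for $\fK$-arrows $h,e,c$:
\begin{enumerate}
\item[($*$)] If $e$ is amalgamable, so is $h\cmp e\cmp c$. If $e$ guards $p$, then $h\cmp e\cmp c$ guards $p\cmp c$.
\end{enumerate}

\begin{lm}\label{LmFactor}
Let $Y=\lim\vec y$ and let $f,q\in\fK$ satisfy $f\under y_n^\infty\cmp q$. Then $f\under y_n^m\cmp q$ for all large $m$. Consequently, two $\fK$-arrows below the same $\fL$-arrow are joinable, and every guard is amalgamable.
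\end{lm}

\begin{proof}
Write $y_n^\infty\cmp q=g\cmp f$. By (L2), for all large $m$ we have $g=y_m^\infty\cmp g'$ for some $g'$. Cancelling the monic $y_m^\infty$ gives $y_n^m\cmp q=g'\cmp f$. The consequences follow because, by (L1) and (L2), every $\fL$-arrow whose domain is in $\fK$ has the form $y_n^\infty\cmp q$.
\end{proof}

\begin{lm}\label{LmSeq}
An object $U=\lim\vec u$ is weakly injective if and only if:
\begin{enumerate}[itemsep=0pt]
\item[{\rm(G1)}] Each $\fK$-object has an arrow into some $u_n$.
\item[{\rm(G2)}] Each $u_n^\infty$ is guarded by some $u_n^m$.
\end{enumerate}
\end{lm}

\begin{proof}
By (L2), conditions (U) and (G1) are equivalent. A guard of $u_n^\infty$ is below some $u_n^m$ by Lemma~\ref{LmFactor}, and then $u_n^m$ is a guard too. Conversely, if $u_n^m$ guards $u_n^\infty$, then $u_n^m\cmp q$ guards $u_n^\infty\cmp q$, so (G2) and (L2) give (WI).
\end{proof}

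\section{Weakly injective objects}\label{SecInj}

\begin{tw}\label{ThmExist}
The following are equivalent.
\begin{enumerate}[itemsep=0pt]
\item[{\rm(a)}] $\fK$ is a weak \fra\ category.
\item[{\rm(b)}] $\fL$ contains a weakly injective object.
\end{enumerate}
\end{tw}

\begin{proof}
(a)$\implies$(b) Let $\fS$ be countable and weakly dominating. List $\omega\times\fS$ as $\pair{n_m}{s_m}$, $m\in\omega$, with each pair appearing infinitely often. Start with any $\fS$-object $u_0$. At stage $m$, given an $\fS$-object $u_m$, put $u_m^{m+1}=c\cmp h\cmp e\cmp j$, where the four $\fK$-arrows are chosen in the following order.
\begin{enumerate}[itemsep=0pt]
\item[(1)] $j$ witnesses (W) for $u_m$.
\item[(2)] $e$ is amalgamable.
\item[(3)] If $n_m\le m$ and the arrow $t=e\cmp j\cmp u_{n_m}^m$ is joinable with $s_m$, then $h$ satisfies $s_m\under h\cmp t$. Otherwise $h$ is an identity.
\item[(4)] $c$ leads to an $\fS$-object $u_{m+1}$ which also receives an arrow from $\dom s_m$. This is possible by directedness and (C).
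\end{enumerate}
We apply Lemma~\ref{LmSeq} to $U=\lim\vec u$. Condition (G1) follows from (C) and (4). For (G2), we show that $d=u_n^{n+1}$ guards $u_n^\infty$. Let $f\in\cone d$. By (1), $f\under s$ for some $s\in\fS$. Choose $m>n$ with $\pair{n_m}{s_m}=\pair ns$. Both $s$ and the arrow $t$ of stage $m$ belong to $\cone d$, and $d$ is amalgamable by (2) and ($*$). So $s$ and $t$ are joinable, and (3) yields
$$f\under s\under u_n^{m+1}\under u_n^\infty.$$

(b)$\implies$(a) Let $U=\lim\vec u$ be weakly injective. By (G1), $\fK$ is directed. Each $\fK$-object has an arrow into $U$, and a guard of that arrow is amalgamable. Finally, let $\fS$ be the countable subcategory generated by the arrows $u_n^m$. It satisfies (C) by (G1). If $u_n^m$ guards $u_n^\infty$, then by Lemma~\ref{LmFactor} each member of its cone is below some $u_n^k\in\fS$. Thus (G2) gives (W).
\end{proof}

Only the objects $u_m$ were required to be in $\fS$. The bonding arrows were taken from $\fK$, which matters because $\fS$ need not inherit the hypotheses.

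\begin{ex}
Let $\fK$ be the ordered set $\omega$ and let $\fS$ be generated by the arrows $n\to2n+1$ and $n\to 2n+2$. Then $\fS$ is a binary tree in which every node has arbitrarily large descendants, so it is weakly dominating. It is not directed and has no amalgamable arrows. A proof that works inside $\fS$ must therefore enlarge it first.
\end{ex}

\section{The Banach-Mazur game}\label{SecGame}

Fix an $\fL$-object $V$. The game $\BM V$ opens with \emph{Eve} naming a $\fK$-object $a_0$. After that, \emph{Odd} chooses the $\fK$-arrows $a_{2n}^{2n+1}$ and Eve chooses the $\fK$-arrows $a_{2n+1}^{2n+2}$, in turn. Odd wins if $\lim\vec a$ is isomorphic to $V$, and otherwise Eve wins. The object $V$ is \emph{generic} if Odd has a winning strategy.

Eve can \emph{borrow} any strategy of Odd: she regards $a_1$ as the opening move of a new play, in which she moves second. Omitting $a_0$ does not affect the colimit.

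\begin{lm}\label{LmStrategy}
Let $U$ be weakly injective. If Eve opens with $a_0$ and $\map p{a_0}U$ is any arrow, then Odd can play so that $U=\lim\vec a$ with $a_0^\infty=p$.
\end{lm}

\begin{proof}
Let $U=\lim\vec u$ and fix a guard $d_k$ of each $u_k^\infty$. Odd's moves will be $a_{2n}^{2n+1}=d_{k_n}\cmp g_n$ for suitable $\map{g_n}{a_{2n}}{u_{k_n}}$. He begins by writing $p=u_{k_0}^\infty\cmp g_0$, using (L2). When Eve answers with $f_n=a_{2n+1}^{2n+2}$, we have $f_n\cmp d_{k_n}\under u_{k_n}^\infty$. So Lemma~\ref{LmFactor} provides $k_{n+1}>k_n$ and $g_{n+1}$ with
$$g_{n+1}\cmp f_n\cmp d_{k_n}=u_{k_n}^{k_{n+1}}.$$
Now the sequence
$$a_0\xrightarrow{g_0}u_{k_0}\xrightarrow{d_{k_0}}a_1\xrightarrow{f_0}a_2\xrightarrow{g_1}u_{k_1}\xrightarrow{d_{k_1}}a_3\xrightarrow{f_1}a_4\xrightarrow{g_2}u_{k_2}\longrightarrow\cdots$$
contains both $\vec a$ and a subsequence of $\vec u$ as subsequences. Hence $U=\lim\vec a$, and the colimiting arrow from $a_0$ is $u_{k_0}^\infty\cmp g_0=p$.
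\end{proof}

\begin{tw}\label{ThmUnique}
Let $U$ be weakly injective. For an $\fL$-object $V$, the following are equivalent.
\begin{enumerate}[itemsep=0pt]
\item[{\rm(a)}] $V$ is isomorphic to $U$.
\item[{\rm(b)}] $V$ is weakly injective.
\item[{\rm(c)}] $V$ is generic.
\item[{\rm(d)}] Eve has no winning strategy in $\BM V$.
\end{enumerate}
In particular, a weakly injective object is generic and is unique up to isomorphism.
\end{tw}

\begin{proof}
The implications (a)$\implies$(b) and (c)$\implies$(d) are trivial, while (b)$\implies$(c) follows from (U) and Lemma~\ref{LmStrategy}. By borrowing that strategy, Eve can force the colimit to be $U$. This wins $\BM V$ unless $V$ is isomorphic to $U$, which proves (d)$\implies$(a).
\end{proof}

This settles the game on every weak \fra\ category, locally countable or not. It remains to consider the other categories.

\begin{lm}\label{LmEve}
If $\fK$ is locally countable and not weak \fra, then Eve has a winning strategy in $\BM V$ for every $V$.
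\end{lm}

\begin{proof}
Let $V=\lim\vec v$. If some $\fK$-object has no arrow into $V$, Eve wins by opening with it. Otherwise, by (L2), each $\fK$-object has an arrow into some $v_n$. Then $\fK$ is directed, and the full subcategory on the objects $v_n$ is countable and weakly dominating, with identities witnessing (W). So some $\fK$-object $a_0$ is not the domain of any amalgamable arrow.

By (L2), the arrows $a_0\to V$ can be listed as $p_0,p_1,\dots$. By Lemma~\ref{LmFactor}, none of them has a guard. Eve opens with $a_0$. Since $a_0^{2n+1}$ does not guard $p_n$, she can choose $a_{2n+1}^{2n+2}$ so that $a_0^{2n+2}\not\under p_n$. If there were an arrow $\map h{\lim\vec a}V$, then $h\cmp a_0^\infty$ would be equal to some $p_n$ and would lie above $a_0^{2n+2}$, a contradiction.
\end{proof}

\begin{tw}\label{ThmGame}
Let $\fK$ be locally countable. For an $\fL$-object $V$, the following are equivalent.
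\begin{enumerate}[itemsep=0pt]
\item[{\rm(a)}] $V$ is weakly injective.
\item[{\rm(b)}] $V$ is generic.
\item[{\rm(c)}] Eve has no winning strategy in $\BM V$.
\end{enumerate}
\end{tw}

\begin{proof}
If $\fK$ is weak \fra, apply Theorems~\ref{ThmExist} and~\ref{ThmUnique}. If it is not, all three conditions fail, by Theorem~\ref{ThmExist} and Lemma~\ref{LmEve}.
\end{proof}

\section{Weak homogeneity}\label{SecHom}

The main theorem is now proved. Its two companions, Theorem 4.6 and Corollary 4.5 of~\cite{K}, need one more observation. In this section $U$ is weakly injective.

\begin{lm}\label{LmGuard}
If $\map eab$ is amalgamable and $\map jbU$, then $e$ guards $j\cmp e$.
\end{lm}

\begin{proof}
Let $d$ be a guard of $j\cmp e$. By Lemma~\ref{LmFactor}, $d$ and $e$ have a common upper bound $c\in\fK$. Any $f\in\cone e$ is joinable with $c\in\cone e$. Their common upper bound belongs to $\cone d$, hence $f\under j\cmp e$.
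\end{proof}

\begin{tw}
If $\map eab$ is amalgamable and $\map{i,j}bU$, then $h\cmp i\cmp e=j\cmp e$ for some automorphism $h$ of $U$.
\end{tw}

\begin{proof}
Let Eve open with $a_0=b$ and let Odd follow Lemma~\ref{LmStrategy} with $p=i$. After his first move, Lemma~\ref{LmGuard} gives $\map r{a_1}U$ with $r\cmp a_0^1\cmp e=j\cmp e$. Eve now borrows the strategy of Lemma~\ref{LmStrategy}, with $r$ in place of $p$. In the end $U$ is a colimit of $\vec a$ in two ways, the arrow from $a_0$ being $i$ in the first and $r\cmp a_0^1$ in the second. The isomorphism $h$ between the two colimits satisfies $h\cmp i=r\cmp a_0^1$, so $h\cmp i\cmp e=j\cmp e$.
\end{proof}

\begin{wn}
If every $x_n^{n+1}$ is amalgamable, then $\lim\vec x$ has an arrow into $U$.
\end{wn}

\begin{proof}
Take any $\map{r_1}{x_1}U$. Given $\map{r_{n+1}}{x_{n+1}}U$, Lemma~\ref{LmGuard} yields $r_{n+2}$ with $r_{n+2}\cmp x_n^{n+2}=r_{n+1}\cmp x_n^{n+1}$. The arrows $r_{n+1}\cmp x_n^{n+1}$ form a co-cone.
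\end{proof}

\section{Concluding remarks}

Axiom (L0) was used only once, for the cancellation in Lemma~\ref{LmFactor}. There it suffices that two $\fK$-arrows into $y_m$ which are identified by $y_m^\infty$ are already identified by some $y_m^k$. This is condition (F2) of~\cite{BBDK}.

As a consequence, the argument applies to any nonempty category $\fK$. Let the objects of $\fL$ be the sequences in $\fK$, with $\fK$-objects regarded as constant sequences, and with the usual hom-sets
$$\fL(\vec x,\vec y)=\varprojlim_n\,\varinjlim_m\,\fK(x_n,y_m).$$
Each sequence is then the colimit of its own terms, and $\fL(a,\vec y)=\varinjlim_m\fK(a,y_m)$ for a $\fK$-object $a$. So (L1), (L2) and the substitute for (L0) hold. By Lemma~\ref{LmFactor}, condition (G2) says that for each $n$ there is $m\ge n$ such that every member of the cone of $u_n^m$ is below some $u_n^k$. Together with (G1), this is the definition of a \emph{weak \fra\ sequence} in~\cite{K}. Theorems~\ref{ThmExist} and~\ref{ThmUnique} thus show that such a sequence exists exactly when $\fK$ is weak \fra, and that it is unique up to isomorphism. These are Theorem 3.7 and Corollary 3.12 of~\cite{K}.

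\end{document}
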